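# A short proof of the Leung–Li filtration theorem for $QH^*(G/B)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung and Li constructed a lexicographic $\mathbb Z^{r+1}$-filtration on the small quantum cohomology of $G/B$ and proved, by a long case analysis, that it respects the quantum product. We give a short proof that is uniform in the Lie type. We prove a stronger statement, consisting of one inequality for each set of simple roots, by cancelling roots in pairs under a reflection. The same calculation determines the associated graded algebra for every parabolic subgroup. We also give an independent geometric proof of the inequalities.

## 1. Introduction

### 1.1. Notation

Let $G$ be a simply connected semisimple complex algebraic group, with Borel subgroup $B$, roots $R\supset R^+\supset\Delta$, Weyl group $W$, coroot lattice $Q^\vee$ and fundamental weights $\chi_\alpha$ ($\alpha\in\Delta$). The bracket $[\,\cdot\,]$ equals $1$ if the statement inside is true and $0$ otherwise. Put $\operatorname{Inv}(w)=\{\beta\in R^+: w\beta<0\}$, so that $\ell(w)=|\operatorname{Inv}(w)|$.

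A subset $J\subset\Delta$ determines a parabolic subgroup $P_J$, a root system $R_J$, a coroot lattice $Q_J^\vee$ and a Weyl group $W_J$ with longest element $\omega_J$. Let $W^J$ be the set of minimal representatives of $W/W_J$. Let $2\rho_J$ be the sum of the roots in $R_J^+$, and put $\rho=\rho_\Delta$. Recall that
$$\ell(vz)=\ell(v)+\ell(z),\qquad \operatorname{Inv}(vz)\cap R_J=\operatorname{Inv}(z)\qquad(v\in W^J,\ z\in W_J),\tag{1}$$
$$\langle2\rho_J,\alpha^\vee\rangle=2\quad(\alpha\in J),\qquad \langle2\rho_J,\alpha^\vee\rangle\le0\quad(\alpha\in\Delta\setminus J).\tag{2}$$

The small quantum cohomology $QH^*(G/P_J)$ is a commutative, associative $\mathbb Q$-algebra. It has a basis of *monomials* $q_\eta\sigma^v$. Here $v\in W^J$, and $\eta\in Q^\vee/Q_J^\vee$ is *effective*, that is, represented by a nonnegative combination of simple coroots. The algebra is graded by $\deg(q_\eta\sigma^v)=\ell(v)+\langle2\rho-2\rho_J,\eta\rangle$. For $G/B$ we write
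$$\sigma^u\star\sigma^v=\sum_{w,\lambda}N_{u,v}^{w,\lambda}\,q_\lambda\sigma^w .$$

Each $\eta\in Q^\vee/Q_J^\vee$ has a unique representative $\tilde\eta\in Q^\vee$ such that $\langle\beta,\tilde\eta\rangle\in\{0,-1\}$ for all $\beta\in R_J^+$ [Wo]. Put $z_\eta=\omega_J\omega_{J'}$, where $J'=\{\alpha\in J:\langle\alpha,\tilde\eta\rangle=0\}$. The *Peterson–Woodward lift* is the linear map
$$\psi_J(q_\eta\sigma^v)=q_{\tilde\eta}\,\sigma^{vz_\eta}.$$
Since $\operatorname{Inv}(z_\eta)=R_J^+\setminus R_{J'}$, we have
$$[z_\eta\beta<0]+\langle\beta,\tilde\eta\rangle=0\qquad(\beta\in R_J^+).\tag{3}$$

### 1.2. The theorem of Leung and Li

Fix a chain $\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_{r+1}=\Delta$, and put $P_k=P_{J_k}$ and $P=P_r$. Let $e_1,\dots,e_{r+1}$ be the standard basis of $\mathbb Z^{r+1}$. Definition 2.8 of [LL1] assigns a vector $gr(q_\lambda\sigma^w)\in\mathbb Z^{r+1}$ to each $(w,\lambda)\in W\times Q^\vee$ by the following rules.

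* **(G1)** $gr(q_\lambda\sigma^w)=gr(q_\lambda)+gr(\sigma^w)$, and $gr(q_\lambda)$ is additive in $\lambda$.
* **(G2)** If $w=v_{r+1}\cdots v_1$ with $v_k\in W_{J_k}\cap W^{J_{k-1}}$, then $gr(\sigma^w)=\sum_k\ell(v_k)e_k$.
* **(G3)** If $\alpha\in J_k\setminus J_{k-1}$ and $m=\psi_{J_{k-1}}(q_\eta)$, where $\eta$ is the class of $\alpha^\vee$, then $gr(m)=\deg(m)\,e_k$.

Rule (G3) determines $gr(q_{\alpha^\vee})$ by recursion on $k$. Order $\mathbb Z^{r+1}$ lexicographically. Let $F_a$ be the span of the monomials $m\in QH^*(G/B)$ with $gr(m)\le a$, and let $S$ be the set of values of $gr$ on the monomials of $QH^*(G/B)$.

**Theorem 1.** *We have $F_a\star F_b\subset F_{a+b}$ for all $a,b\in\mathbb Z^{r+1}$, and $S$ is a subsemigroup of $\mathbb Z^{r+1}$. Thus $QH^*(G/B)$ is both an $S$-filtered and a $\mathbb Z^{r+1}$-filtered algebra.*

This is the main theorem of [LL1] (Theorem 1.2, with Lemma 2.12). There $J_r$ is connected, and the chain adds one root at a time in an order prescribed by a table of Dynkin diagrams. We allow any chain. The version for disconnected $J_r$ in [LL1, §5] is the case where the chain runs through the components one after another.

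### 1.3. Previous results

Leung and Li reduce Theorem 1, by positivity and induction, to a "Key Lemma" about the quantum Chevalley formula. The proof of that lemma occupies Section 3 and the appendix of [LL1]. It uses reduced word calculations, a reduction to type $A$ through "virtual coroots", and tables of exceptional roots. The survey [LL3, §3.2] describes the same proof, and I know of no other.

Leung and Li also determined the associated graded algebra when $P/B$ is of type $A$. Li [Li] later proved two conjectures from [LL1]. The first, due to the referee of [LL1], is a closed formula for $gr$. The second, whose proof needs further case analysis, is that $QH^*(G/P)$ embeds in the associated graded algebra for every $P$. Both papers suggest that the closed formula might simplify the proofs, and both ask for a geometric or conceptual explanation.

### 1.4. What is new

For $J\subset\Delta$ define
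$$d_J(q_\lambda\sigma^w)=\sum_{\beta\in R_J^+}\bigl([w\beta<0]+\langle\beta,\lambda\rangle\bigr).\tag{4}$$
In particular $d_\emptyset=0$ and $d_\Delta=\deg$.

**Theorem 2.** *If $N_{u,v}^{w,\lambda}\ne0$, then $d_J(q_\lambda\sigma^w)\le d_J(\sigma^u)+d_J(\sigma^v)$ for every $J\subset\Delta$.*

The numbers $d_{J_k}$ are the partial sums of the coordinates of $gr$. So Theorem 1 asserts the inequality for $J_k$ only when equality holds for $J_1,\dots,J_{k-1}$. Dropping this condition makes the proof short, because neither the chain nor the Dynkin diagram plays any further role. The case $|J|=1$ of Theorem 2 was deduced from Theorem 1 in [LL2, Theorem 1.1], and the case $\lambda=0$ is classical. To my knowledge the general statement is new.

**Sections 2 and 3 contain the complete proof of Theorems 1 and 2.** They use only the nonnegativity of the structure constants, the quantum Chevalley formula and elementary facts about roots. All of these are also used in [LL1]. No result of [LL1], [LL2] or [Li] is assumed.

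The other two sections are supplements. Section 4 proves that, after localization, the single filtration $d_J$ has associated graded algebra $QH^*(G/P_J)\otimes QH^*(P_J/B)$ for every $J$. This also appears to be new in this generality. It gives Theorems 1.3–1.6 of [LL1] and the Main Theorem of [Li] without case analysis. Section 5 gives a geometric proof of Theorem 2 and extends it to all lower ideals of positive roots.

## 2. Proof of Theorem 2

We use two standard facts.

* **Positivity** [FP]. All $N_{u,v}^{w,\lambda}$ are nonnegative.
* **Quantum Chevalley formula** (Peterson; [FW, Theorem 10.1]). For $u\in W$ and $\gamma\in R^+$, put $m(u,\gamma)=q_{\varepsilon\gamma^\vee}\sigma^{us_\gamma}$, where $\varepsilon=[u\gamma<0]$. Then for $\alpha\in\Delta$,
$$\sigma^{s_\alpha}\star\sigma^u=\sum_{\substack{\gamma\in R^+\\ \deg m(u,\gamma)=\ell(u)+1}}\langle\chi_\alpha,\gamma^\vee\rangle\,m(u,\gamma).\tag{5}$$

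Formula (5) combines the usual classical and quantum sums, since $\ell(us_\gamma)<\ell(u)$ exactly when $u\gamma<0$. The coefficient $\langle\chi_\alpha,\gamma^\vee\rangle$ is positive if $\alpha$ is in the support of $\gamma$, and zero otherwise.

Put $h_J=\deg-d_J$. This is the sum (4) taken over $R^+\setminus R_J$ instead of $R_J^+$.

**Lemma 3.** *For all $u\in W$ and $\gamma\in R^+$, the difference $h_J(m(u,\gamma))-h_J(\sigma^u)$ is $0$ if $\gamma\in R_J$, and is at least $1$ otherwise.*

*Proof.* Let $U=R^+\setminus R_J$ and $\varepsilon=[u\gamma<0]$. The difference is $\sum_{\beta\in U}\delta(\beta)$, where
$$\delta(\beta)=[us_\gamma\beta<0]-[u\beta<0]+\varepsilon\langle\beta,\gamma^\vee\rangle .$$
Since $\delta(s_\gamma\beta)=-\delta(\beta)$, the sum over $U\cap s_\gamma U$ is zero. If $\gamma\in R_J$, then $s_\gamma U=U$ and we are done.

Otherwise $\gamma\in U\setminus s_\gamma U$, and $\delta(\gamma)=(1-\varepsilon)-\varepsilon+2\varepsilon=1$. It remains to show that $\delta(\beta)\ge0$ for every $\beta\in U\setminus s_\gamma U$. The integer $c=\langle\beta,\gamma^\vee\rangle$ is positive, since otherwise $s_\gamma\beta=\beta+|c|\gamma$ would lie in $U$. If $\varepsilon=1$, then $\delta(\beta)\ge c-1\ge0$. If $\varepsilon=0$, then $us_\gamma\beta=u\beta-c\,u\gamma$ is negative whenever $u\beta$ is, so again $\delta(\beta)\ge0$. ∎

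*Proof of Theorem 2.* Each term of (5) has degree $\ell(u)+1$. By Lemma 3, its value of $d_J$ is $d_J(\sigma^u)+1$ if $\gamma\in R_J$, and at most $d_J(\sigma^u)$ otherwise. A nonzero term with $\gamma\in R_J$ requires $\alpha\in J$. Since $d_J(q_\lambda m)=d_J(q_\lambda)+d_J(m)$ for every monomial $m$, we conclude that
$$\text{multiplication by }\sigma^{s_\alpha}\text{ raises }d_J\text{ by at most }[\alpha\in J].\tag{6}$$

Now use induction on $\ell(v)$, the case $v=1$ being trivial. Write $v=s_\beta v'$ with $\beta\in\Delta$ and $\ell(v')=\ell(v)-1$, and put $\gamma=v'^{-1}\beta\in R^+$. Then $v=v's_\gamma$ and $\operatorname{Inv}(v)=\operatorname{Inv}(v')\sqcup\{\gamma\}$. Choose $\alpha$ in the support of $\gamma$, outside $J$ if possible. Then
$$d_J(\sigma^v)=d_J(\sigma^{v'})+[\alpha\in J].$$
By (5), $\sigma^v$ occurs in $\sigma^{s_\alpha}\star\sigma^{v'}$. By positivity, every monomial $m$ occurring in $\sigma^v\star\sigma^u$ therefore occurs in $\sigma^{s_\alpha}\star(\sigma^{v'}\star\sigma^u)$. The induction hypothesis and (6) give
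$$d_J(m)\le[\alpha\in J]+d_J(\sigma^{v'})+d_J(\sigma^u)=d_J(\sigma^v)+d_J(\sigma^u).\qquad∎$$

The induction using positivity follows [LL1, §2.3], while Lemma 3 replaces the Key Lemma. For $J=\emptyset$ and $u=s_\gamma$, Lemma 3 is the bound $\ell(s_\gamma)\le\langle2\rho,\gamma^\vee\rangle-1$ of [BFP]. Parabolic estimates of this kind also occur in work on the quantum Bruhat graph, such as [LNSSS], and I claim no novelty for the estimate itself.

## 3. Proof of Theorem 1

Write $d_k=d_{J_k}$. The following is the closed formula conjectured in [LL1, Remark 2.10] and first proved in [Li].

**Lemma 4.** *For every monomial $m$, we have $gr(m)=\sum_{k=1}^{r+1}\bigl(d_k(m)-d_{k-1}(m)\bigr)e_k$.*

*Proof.* We check that the right side obeys the three defining rules. Rule (G1) is clear. In (G2), repeated use of (1) gives $d_k(\sigma^w)=\ell(v_1)+\dots+\ell(v_k)$, as required.

In (G3) we have $m=q_{\tilde\eta}\sigma^{z_\eta}$. For $i<k$, equation (3) gives $d_i(m)=0$. For $i\ge k$ we have $z_\eta\in W_{J_i}$ and $\tilde\eta\in Q^\vee_{J_i}$, so $d_i(m)=\deg(m)$ by (2). ∎

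**The filtration.** Let the monomial $m''$ occur in the product of the monomials $m$ and $m'$. By Theorem 2 and Lemma 4, each partial sum of the coordinates of $gr(m)+gr(m')-gr(m'')$ is nonnegative. So the first nonzero coordinate, if there is one, is positive. Hence $gr(m'')\le gr(m)+gr(m')$, which proves $F_a\star F_b\subset F_{a+b}$.

**The index set.** Let $\mathbb N=\mathbb Z_{\ge0}$ and $\mathbb N^k=\mathbb Ne_1+\dots+\mathbb Ne_k$. By (G1) and (G2),
$$gr(q_\lambda\sigma^u)+gr(q_\mu\sigma^v)\in gr(q_{\lambda+\mu})+\mathbb N^{r+1}.$$
So $S$ is a semigroup provided that $\mathbb N^{r+1}\subset S$. As in [LL1], we use division with remainder. We show by induction on $k$ that each $a\in\mathbb N^k$ equals $gr(q_\lambda\sigma^w)$ for some effective $\lambda$ and some $w\in W_{J_k}$. The case $k=0$ is trivial.

Pick $\alpha\in J_k\setminus J_{k-1}$. By Lemma 4, $gr(q_{\alpha^\vee})=ce_k-b$, where $b\in\mathbb N^{k-1}$ and $c=2-\langle2\rho_{J_{k-1}},\alpha^\vee\rangle\ge2$. Write $a_k=pc+t$ with $p\ge0$ and $0\le t<c$. The roots
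$$\alpha\qquad\text{and}\qquad\beta+i\alpha\quad\bigl(\beta\in R^+_{J_{k-1}},\ 1\le i\le-\langle\beta,\alpha^\vee\rangle\bigr)$$
are $c-1$ distinct elements of $R^+_{J_k}\setminus R_{J_{k-1}}=\operatorname{Inv}(\omega_{J_k}\omega_{J_{k-1}})$. So a reduced word for $\omega_{J_k}\omega_{J_{k-1}}$ has at least $t$ letters. Its last $t$ letters give an element $v\in W_{J_k}\cap W^{J_{k-1}}$ of length $t$.

By induction, $a-a_ke_k+pb=gr(q_\mu\sigma^z)$ with $\mu$ effective and $z\in W_{J_{k-1}}$. Then $gr(q_{\mu+p\alpha^\vee}\sigma^{vz})=a$. This completes the proof of Theorem 1. ∎

## 4. The associated graded algebra

This section uses two more standard facts.

* **Generation.** The classes $\sigma^{s_\alpha}$ generate $QH^*(G/B)$ over $\mathbb Q[q]$. This follows from Borel's theorem for $H^*(G/B,\mathbb Q)$ by induction on degree.
* **Peterson–Woodward formula** [Wo]. For $u,v\in W^J$, the coefficient of a monomial $m$ in the product $\sigma^u\star\sigma^v$ in $QH^*(G/P_J)$ equals the coefficient of $\psi_J(m)$ in the product $\sigma^u\star\sigma^v$ in $QH^*(G/B)$.

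### 4.1. One parabolic subgroup

A subscript $q$ means that all quantum parameters are inverted. Fix $J$, and put $A=QH^*(G/B)_q$ and $A_J=QH^*(P_J/B)_q$. The variety $P_J/B$ is the complete flag variety with root system $R_J$. We identify $A_J$, as a vector space, with the span in $A$ of the $q_\lambda\sigma^w$ with $w\in W_J$ and $\lambda\in Q_J^\vee$. We write $\star_J$ for its product.

By Theorem 2, $d_J$ defines an algebra filtration of $A$. Its associated graded algebra is $(A,\circ)$, where for monomials $m,m'$ the product $m\circ m'$ consists of the terms of $m\star m'$ with $d_J=d_J(m)+d_J(m')$.

**Theorem 5.** *The map*
$$\Phi:QH^*(G/P_J)_q\otimes_{\mathbb Q}QH^*(P_J/B)_q\longrightarrow(A,\circ),\qquad a\otimes b\longmapsto\psi_J(a)\circ b,$$
*is an algebra isomorphism. It sends tensor products of monomials bijectively to monomials.*

In particular, when equality holds in Theorem 2, $N_{u,v}^{w,\lambda}$ is the product of a structure constant of $G/P_J$ and one of $P_J/B$. For ordinary cohomology, compare [Ri].

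*Proof.* Index the monomials of $A$ by the group $\widehat W=W\ltimes Q^\vee$, writing $\sigma^x=q_\lambda\sigma^w$ for $x=wt_\lambda$. The group law is $(vt_\mu)(wt_\lambda)=vw\,t_{w^{-1}\mu+\lambda}$. For $\beta\in R$, define the alcove coordinate
$$n_\beta(x)=[w\beta<0]-[\beta<0]+\langle\beta,\lambda\rangle .$$
Then $d_J(\sigma^x)=\sum_{\beta\in R_J^+}n_\beta(x)$. Directly from the definition, $n_{-\beta}=-n_\beta$ and $n_\beta(yx)=n_{w\beta}(y)+n_\beta(x)$. Put
$$\widehat W_J=W_J\ltimes Q_J^\vee,\qquad H=W_J\ltimes Q^\vee,\qquad Y=\{y\in\widehat W: n_\beta(y)=0\text{ for all }\beta\in R_J\}.$$
It follows that
$$n_\beta(yx)=n_\beta(x)\qquad(y\in Y,\ x\in H,\ \beta\in R_J).\tag{7}$$

*Step 1: cosets.* Let $v\in W^J$ and $z\in W_J$. By (1), $vzt_\lambda\in Y$ if and only if $\langle\beta,\lambda\rangle=-[z\beta<0]$ for all $\beta\in R_J^+$. By (3) and the uniqueness of $\tilde\eta$, this says that $\lambda=\tilde\eta$ and $z=z_\eta$, where $\eta$ is the class of $\lambda$. So $Y$ consists of the elements $v\pi_\eta$, where $\pi_\eta=z_\eta t_{\tilde\eta}$, and $\psi_J(q_\eta\sigma^v)=\sigma^{v\pi_\eta}$.

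Since $W_J$ acts trivially on $Q^\vee/Q_J^\vee$, the left cosets of $\widehat W_J$ are the sets $\{wt_\lambda:w\in vW_J,\ \lambda\in\eta\}$. Each contains exactly one element of $Y$. Thus multiplication $Y\times\widehat W_J\to\widehat W$ is bijective. (This factorization is due to Peterson; see [LS, §10].)

*Step 2: the fibre.* For $x=wt_\lambda$ and $\gamma\in R^+$, the group law gives $q_\lambda\,m(w,\gamma)=\sigma^{x_\gamma}$, where
$$x_\gamma=x\,s_\gamma\,t_{n_\gamma(x)\gamma^\vee}.$$
Let $\alpha\in J$. A term of $\sigma^{s_\alpha}\star\sigma^x$ survives in $\sigma^{s_\alpha}\circ\sigma^x$ exactly when it has the same value of $h_J$ as $\sigma^x$. So (5) and Lemma 3 give
$$\sigma^{s_\alpha}\circ\sigma^x=\sum_{\substack{\gamma\in R_J^+\\ d_J(\sigma^{x_\gamma})=d_J(\sigma^x)+1}}\langle\chi_\alpha,\gamma^\vee\rangle\,\sigma^{x_\gamma}.\tag{8}$$

Let $x\in\widehat W_J$ and $y\in Y$. Then the right side of (8) is $\sigma^{s_\alpha}\star_J\sigma^x$, by the quantum Chevalley formula for $P_J/B$. By (7), $(yx)_\gamma=y\,x_\gamma$ for $\gamma\in R_J^+$, and left multiplication by $y$ preserves $d_J$ on $\widehat W_J$. Hence the linear map $L_y:A_J\to A$, $\sigma^x\mapsto\sigma^{yx}$, satisfies
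$$\sigma^{s_\alpha}\circ L_y(b)=L_y(\sigma^{s_\alpha}\star_Jb)\qquad(b\in A_J).$$
It also commutes with multiplication by $q_\mu$ for $\mu\in Q_J^\vee$.

Given $a\in A_J$, write it as a $\star_J$-polynomial in these $\sigma^{s_\alpha}$ and $q_\mu$. Let $a'$ be the same polynomial evaluated with $\circ$. Then $a'\circ L_y(b)=L_y(a\star_Jb)$. Taking $y=1$ and $b=1$ shows that $a'=a$. Now take $y=1$, or take $b=1$ and multiply by an arbitrary $q_\lambda$, to get
$$a\circ b=a\star_Jb\quad(a,b\in A_J),\qquad\qquad\sigma^y\circ\sigma^x=\sigma^{yx}\quad(y\in Y,\ x\in H).\tag{9}$$

*Step 3: the base.* We show that $\psi_J$ is an algebra homomorphism into $(A,\circ)$. Since $\pi_\eta\in Y\cap H$, equation (7) shows that $v\pi_{\eta'}\pi_\eta\in Y$. By Step 1, this element equals $v\pi_{\eta'+\eta}$. So (9) gives
$$\psi_J(q_\eta a)=\psi_J(q_\eta)\circ\psi_J(a)\qquad\text{for all }a\in QH^*(G/P_J)_q .$$

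It remains to show that $\psi_J$ preserves the product of $\sigma^u$ and $\sigma^v$ for $u,v\in W^J$. Note that $\psi_J$ fixes these two classes and that both have $d_J=0$. By the Peterson–Woodward formula, we must show that a monomial $\sigma^x$ occurring in $\sigma^u\star\sigma^v\in A$ has $d_J(\sigma^x)=0$ if and only if $x\in Y$.

Theorem 2 for the subset $\{\alpha\}$ gives $n_\alpha(x)\le0$ for each $\alpha\in J$. Write $x=wt_\lambda$, and let $\beta=\sum_{\alpha\in J}c_\alpha\alpha\in R_J^+$. If $w\beta<0$, then $w\alpha<0$ for some $\alpha$ with $c_\alpha\ge1$. Hence
$$n_\beta(x)\le\sum_{\alpha\in J}c_\alpha n_\alpha(x)\le0 .$$
So the sum $d_J(\sigma^x)$ vanishes if and only if all its terms do, that is, if and only if $x\in Y$.

Steps 2 and 3 show that $\Phi$ is an algebra homomorphism. By (9) and Step 1, it is a bijection on monomials. ∎

### 4.2. Chains

Return to the chain of §1.2. Let $Gr$ denote the associated graded algebra for the filtration by $gr$. Let $Gr_{(k)}\subset Gr\,QH^*(G/B)$ be the sum of the components with degree in $\mathbb Ze_k$.

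**Corollary 6.**

(a) *The monomials for which the last coordinate of $gr$ is positive span an ideal $\mathcal I$ of $QH^*(G/B)$, and $QH^*(G/B)/\mathcal I\cong QH^*(P/B)$.*

(b) *For $1\le k\le r+1$, the Peterson–Woodward lift defines an injective algebra homomorphism $\Psi_k:QH^*(P_k/P_{k-1})\to Gr_{(k)}$. It is an isomorphism if $P_j/P_{j-1}$ is a projective space for every $j<k$.*

(c) *The product of these lifts is an isomorphism of $\mathbb Z^{r+1}$-graded algebras*
$$QH^*(G/P)\otimes\bigotimes_{k=1}^rQH^*(P_k/P_{k-1})_q\ \cong\ Gr\bigl(QH^*(G/B)[q_{\alpha^\vee}^{-1}:\alpha\in J_r]\bigr).$$

(d) *There are a subalgebra $\mathcal A\subset QH^*(G/B)$ and an ideal $\mathcal J\subset\mathcal A$ such that the lift induces an isomorphism $QH^*(G/P)\cong\mathcal A/\mathcal J$.*

For the chains of [LL1], $P_j/P_{j-1}\cong\mathbb P^j$ for $j<r$, and also for $j=r$ if $J_r$ is of type $A$. So (a), (b), (d) and (c) contain Theorems 1.3, 1.4, 1.5 and 1.6 of [LL1], respectively. The embedding $\Psi_{r+1}$ is the Main Theorem of [Li].

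*Proof.* Let $J=J_r$, so that $h_J$ is the last coordinate of $gr$.

(a) By (2), for any $K\subset\Delta$ and any effective $\lambda$,
$$h_K(q_\lambda\sigma^w)\ge0,\quad\text{with equality if and only if }wt_\lambda\in\widehat W_K.\tag{10}$$
By Theorem 2, every term of $m\star m'$ has $h_J\ge h_J(m)+h_J(m')$. So $\mathcal I$ is an ideal, and the quotient has the monomials of $QH^*(P/B)$ as a basis. Their product in the quotient is $\circ$, which equals $\star_J$ by (9).

(c) The product in $Gr\,A$ keeps the terms on which all the $d_k$ are additive. For monomials $a$ and $b$, equations (7), (1) and (2) give
$$d_k(\Phi(a\otimes b))=d_k(b)\quad(k\le r),\qquad h_J(\Phi(a\otimes b))=\deg a .$$
So Theorem 5 gives $Gr\,A\cong QH^*(G/P)_q\otimes Gr\,A_J$. By induction on $r$,
$$Gr\,A\cong\bigotimes_{k=1}^{r+1}QH^*(P_k/P_{k-1})_q.\tag{11}$$
Here monomials correspond to tensor products of monomials. The $k$th factor is embedded by its lift, with degree $i$ going to degree $ie_k$. Restricting to the monomials $q_\lambda\sigma^w$ with $\lambda+Q_J^\vee$ effective gives (c).

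(b) By (11), the first assertion follows once we know that $\tilde\eta$ is effective whenever $\eta\in Q^\vee/Q_K^\vee$ is effective, for any $K\subset\Delta$.

Fix a $W$-invariant inner product and choose $\lambda\in\eta$ of minimal norm. Acting by $W_K$, we may assume that $\langle\beta,\lambda\rangle\le0$ for all $\beta\in R_K^+$. For these $\beta$, minimality gives
$$0\le|\lambda+\beta^\vee|^2-|\lambda|^2=|\beta^\vee|^2\bigl(\langle\beta,\lambda\rangle+1\bigr),$$
so $\lambda=\tilde\eta$. Write $\lambda=\mu-\nu$, with $\mu$ and $\nu$ effective and of disjoint support. Since $\eta$ is effective, $\nu\in Q_K^\vee$, and hence $\mu\in\eta$. Since $(\mu,\nu)\le0$, we have $|\lambda|^2\ge|\mu|^2+|\nu|^2$. Minimality forces $\nu=0$.

For the second assertion, let $m=q_\lambda\sigma^w$ with $\lambda$ effective and $gr(m)\in\mathbb Ze_k$. Let $a_1,\dots,a_{r+1}$ be its monomial factors in (11). Since $h_{J_k}(m)=0$, (10) gives $wt_\lambda\in\widehat W_{J_k}$, so $a_j=1$ for $j>k$. For $j<k$ we have $\deg a_j=0$. The localized quantum cohomology of a projective space is a Laurent polynomial ring in the hyperplane class, so these $a_j$ also equal $1$. Thus $m$ is the lift of $a_k$. The exponent of $q$ in $a_k$ is the class of $\lambda$, which is effective, so $m$ is in the image of $\Psi_k$.

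(d) Let $\mathcal A_0$, respectively $\mathcal J$, be spanned by the monomials of $QH^*(G/B)$ for which the first $r$ coordinates of $gr$ form a vector $\le0$, respectively $<0$. By Theorem 1, $\mathcal A_0$ is a subalgebra, $\mathcal J$ is an ideal of it, and $\mathcal A_0/\mathcal J=Gr_{(r+1)}$. Take $\mathcal A$ to be the preimage of the image of $\Psi_{r+1}$. When $\Psi_{r+1}$ is onto, $\mathcal A=\mathcal A_0$ is the subalgebra used in [LL1]. ∎

## 5. A geometric proof of Theorem 2

This section is independent of Sections 2–4. Call $I\subset R^+$ a *lower ideal* if it is closed downwards in the usual partial order on positive roots. For example, $R_J^+$ is a lower ideal. Put $\ell_I(w)=|\operatorname{Inv}(w)\cap I|$.

**Theorem 7.** *If $N_{u,v}^{w,\lambda}\ne0$ and $I$ is a lower ideal, then*
$$\ell_I(w)+\sum_{\beta\in I}\langle\beta,\lambda\rangle\le\ell_I(u)+\ell_I(v).$$

For $\lambda=0$ this is Purbhoo's vanishing criterion [Pu]. The proof adapts the tangent space method used there and, for quantum cohomology, by Belkale and Kumar [BK, §3]; see also [Re].

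*Proof.* Let $X=G/B$, let $B^-$ be the opposite Borel subgroup, and fix distinct points $p_1,p_2,p_3\in\mathbb P^1$. Let $C_1,C_2,C_3$ be general translates of $B^-uB/B$, $B^-vB/B$ and $BwB/B$. By Kleiman transversality, the maps $f:\mathbb P^1\to X$ of degree $\lambda$ with $f(p_i)\in C_i$ form a reduced scheme of $N_{u,v}^{w,\lambda}$ points [FP, §7]. Choose one such $f$. The tangent space of this scheme at $f$ is zero. That is, no nonzero section of $f^*T_X$ is tangent to $C_i$ at $p_i$ for all three $i$.

Since $I$ is a lower ideal, the root spaces $\mathfrak g_{-\beta}$ with $\beta\in I$ span a $B$-submodule of $\mathfrak g/\mathfrak b$. This defines a $G$-invariant subbundle $E\subset T_X$ of rank $|I|$, with $\deg f^*E=\sum_{\beta\in I}\langle\beta,\lambda\rangle$.

At the point $uB$, the tangent space of $X$ has the distinct torus weights $-u\beta$ for $\beta\in R^+$. The fibre of $E$ is spanned by the weight spaces with $\beta\in I$, and the tangent space of $B^-uB/B$ by those with $u\beta>0$. By homogeneity, tangency to $C_1$ imposes $\ell_I(u)$ linear conditions on the fibre of $E$ at any point of $C_1$. In the same way, $C_2$ imposes $\ell_I(v)$ conditions and $C_3$ imposes $|I|-\ell_I(w)$ conditions.

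No nonzero section of $f^*E$ satisfies all these conditions. Together with Riemann–Roch, this gives
$$|I|+\sum_{\beta\in I}\langle\beta,\lambda\rangle\ \le\ \dim H^0(\mathbb P^1,f^*E)\ \le\ \ell_I(u)+\ell_I(v)+|I|-\ell_I(w).\qquad∎$$

For $I=R_J^+$, the bundle $E$ is the relative tangent bundle of $G/B\to G/P_J$. So the Leung–Li filtration respects the quantum product because a map counted by a Gromov–Witten invariant has no nonzero infinitesimal deformation along the fibres that preserves its incidence conditions.
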